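\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\Om{\Omega}
\def\pp{\partial}
\def\La{\Lambda}
\def\RR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\allowdisplaybreaks

\begin{document}

\title[One-Component Regularity of Channel Flows]
{A Scaling Invariant One-Component Regularity Criterion for
Three-Dimensional Channel Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional Navier--Stokes equations in an infinite
channel with no-slip walls. We show that a solution remains strong as long
as its vertical component belongs to the Lorentz class
$L^{\alpha,q/(q-1)}(0,T;L^q)$, where $2/\alpha+3/q=1$ and $3<q<\infty$. The
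proof also applies in the whole space, where it enlarges the class
$L^{\alpha,1}(0,T;L^q)$ of Wang, Wu and Zhang. Under the weaker Serrin
condition $u_3\in L^\alpha(0,T;L^q)$ we show that the scaled energy decays
at a power rate at the walls.
\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

Flow between two parallel plates is the basic model of wall-bounded
turbulence. The velocity component normal to the plates has a special role
in it. If this component vanishes, the fluid moves in horizontal layers and
no singularity can form, and one would like to know how large it may be
before this conclusion is lost. We study the question for the
Navier--Stokes system
\begin{align}
&\pp_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0
 &&\text{in }\Om, \label{NS1}\\
&u=0 &&\text{on }\pp\Om, \label{NS2}\\
&u(x,0)=u_0(x) &&\text{in }\Om, \label{NS3}
\end{align}
for flows of finite energy in the channel $\Om=\RR^2\times(-L,L)$. The
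unknowns are the velocity $u=(u_1,u_2,u_3)$ and the pressure $p$. The
viscosity $\nu>0$, the force $f$ and the initial velocity $u_0$ are given.
We treat the case $\Om=\RR^3$ at the same time.

This system has global weak solutions and, for $H^1$ data, a unique strong
solution on a short time interval (see, e.g., \cite{CF88}, \cite{Sohr}).
Cao, Qin and Titi \cite{CQT} proved that in the channel the strong solution
persists if $\nabla\widetilde u_3\in L^\infty(0,T;L^2)$, where
$\widetilde u_3$ is the fluctuation of $u_3$ about its vertical average. It
is conjectured (see, e.g., \cite{LYZ}) that the Serrin condition on one
component,
\begin{equation}
u_3\in L^\alpha(0,T;L^q(\Om)),\qquad \frac2\alpha+\frac3q=1,\quad q>3,
\label{SER}
\end{equation}
is already enough. In the whole space, after earlier results away from the
scaling line (see, e.g., \cite{KZ06}, \cite{CT08}, \cite{ZP10}), Chae and
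Wolf \cite{CW} reached $2/\alpha+3/q<1$. Wang, Wu and Zhang \cite{WWZ} then
reached the line itself, for $q<\infty$, with $L^\alpha$ replaced by the
Lorentz space $L^{\alpha,1}$. To our knowledge this is the best result for
$L^q$-valued $u_3$, and neither of the last two theorems is known in the
presence of no-slip walls.

Other scaling invariant criteria in $\RR^3$ ask more of $u_3$ in the space
variable. They use $L^\alpha(0,T;\dot H^{1/2+2/\alpha})$ \cite{CZ},
\cite{CZZ}, \cite{Wolf}, \cite{HLLZ}, its Besov variants \cite{LYZ},
\cite{GXZ}, or the space $\widetilde L^\alpha(0,T;\dot B^0_{q,1})$ (a
result of Guo, Wang and Xiong reported in \cite{GXZ}). We neither use nor
recover these.

Our main result, Theorem \ref{T-MAIN}, states that in the channel and in
the whole space the strong solution exists on $[0,T]$ provided that
\begin{equation}
u_3\in L^{\alpha,\frac{q}{q-1}}(0,T;L^q(\Om)),\qquad
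\frac2\alpha+\frac3q=1,\quad 3<q<\infty. \label{CON}
\end{equation}
This contains the criterion of \cite{CQT} (see Corollary \ref{COR}), and
for every $q$ it is strictly weaker as a hypothesis than that of
\cite{WWZ}. For instance, a bound
$\|u_3(t)\|_q\le (T-t)^{-1/\alpha}|\log(T-t)|^{-\beta}$ near $T$ is covered
by \cite{WWZ} if $\beta>1$, and by (\ref{CON}) if $\beta>1-1/q$. We do not
prove the conjecture (\ref{SER}), which would allow $\beta>1/\alpha$. We do
show, in Theorem \ref{T-WALL}, that (\ref{SER}) with $q<\infty$ prevents
the concentration of energy at the walls.

As in \cite{CW} and \cite{WWZ}, we weight the energy with the backward heat
kernel in the vertical variable. The improvement comes from absorbing part
of the vertical energy flux into the horizontal dissipation. The nonlocal
pressure obstructs this, so we split the horizontal velocity into its
horizontally solenoidal and potential parts, as in \cite{CZ}. The first
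part satisfies an energy identity with no pressure. The second is combined
with $u_3$ into the scalar introduced by Ukai \cite{Ukai}, which does not
feel the pressure generated at the adjacent wall. For this scalar we
estimate a Gaussian variance in place of the energy, so that the errors
from different scales do not accumulate.

\vskip0.1in

We write $x=(x_h,z)$, $u=(u_h,u_3)$, $\nabla_h=(\pp_1,\pp_2)$ and
$\Delta_h=\pp_1^2+\pp_2^2$. The $L^s$ norm in all three variables is
$\|\cdot\|_s$, while $|\cdot|_s$ is the norm of $L^s(\RR^2)$ at fixed $z$.
If $\phi^*$ is the decreasing rearrangement of $\phi$, then
$\|\phi\|_{L^{\alpha,r}}^r=\int_0^\infty(s^{1/\alpha}\phi^*(s))^r\,ds/s$.
The spaces $L^{\alpha,r}$ increase with $r$, and
$L^{\alpha,\alpha}=L^\alpha$.

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the solenoidal fields
in $C_0^\infty(\Om)$. Let $P$ be the orthogonal projection onto $H$, and
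let $A=-P\Delta$ be the Stokes operator. A Leray--Hopf weak solution is a
distributional solution in $C([0,T];H\text{-weak})\cap L^2(0,T;V)$ that
satisfies the energy inequality from time $0$ and from almost every later
time. It is strong if it belongs to $C([0,T];V)\cap L^2(0,T;H^2)$. For
$u_0\in V$ and $f\in L^2(0,T;L^2)$, a strong solution exists as long as its
$H^1$ norm stays bounded, and every Leray--Hopf solution coincides with it
on that interval \cite{Sohr}.

We recall the inequalities that will be used. First (see \cite{Sohr}),
\begin{equation}
\|\nabla^2\phi\|_2+\|\nabla\phi\|_6\le C\|A\phi\|_2,\qquad
\phi\in D(A).\label{STOKES}
\end{equation}
By de Simon's theorem \cite{dS}, the solution of $\phi'+A\phi=g$,
$\phi(0)=0$, satisfies
\begin{equation}
\|A\phi\|_{L^{4/3}(0,T;H)}\le C\|g\|_{L^{4/3}(0,T;H)}.\label{DS}
\end{equation}
For $g\in H^1(\RR^3)$, the Ladyzhenskaya and Sobolev inequalities give
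\begin{equation}
\|g\|_4^2\le C\sup_z|g|_2\,\|\nabla_hg\|_2,\qquad
\|g\|_6\le C\|\nabla_hg\|_2^{2/3}\|\pp_zg\|_2^{1/3}.\label{LS}
\end{equation}

Let $\La=(-\Delta_h)^{1/2}$ and $R=(R_1,R_2)=\nabla_h\La^{-1}$. The Riesz
transforms $R_i$ are bounded on $L^s(\RR^2)$ for $1<s<\infty$, and
$R\cdot R=-I$. For $\mu>0$ let $\cP_\mu=\varphi(\La/\mu)$, where
$0\le\varphi\in C_0^\infty(1/2,2)$ and
$\sum_{\mu\in2^{\mathbb Z}}\cP_\mu=I$. Put
\[
[g]=\sup_{\mu>0}|\cP_\mu g|_2 .
\]
We have Bernstein's inequality
$|\cP_\mu g|_{s_2}\le C\mu^{2/s_1-2/s_2}|g|_{s_1}$ for $s_1\le s_2$, and
the multiplier bound (see, e.g., \cite{BCD})
\begin{equation}
|\La e^{-y\La}\cP_\mu g|_s\le C\mu(1+\mu y)^{-2}|\cP_\mu g|_s,
\qquad y>0. \label{MULT}
\end{equation}
Summing Bernstein's inequality over dyadic $\mu$, with
$|\cP_\mu g|_2\le C\min([g],\mu^{-k}|\nabla_h^kg|_2)$ for $k=1,2$, gives
\begin{equation}
|g|_s\le C[g]^{2/s}|\nabla_hg|_2^{1-2/s}\quad(2<s<\infty),\qquad
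|g|_4|\nabla_hg|_4\le C[g]\,|\nabla_h^2g|_2. \label{GN}
\end{equation}

Finally, given $z_0$ and $t_0$, we write $\tau$ for $t_0$ minus the current
time and set
\[
\Phi=(4\pi\tau)^{-1/2}e^{-(z-z_0)^2/(4\tau)},\qquad
\Psi=\tau^{-1/2}e^{-|z-z_0|/\sqrt\tau},\qquad
\langle g\rangle=\int_\RR g\,\Phi\,dz .
\]
Then $\pp_t\Phi+\pp_z^2\Phi=0$, and the Gaussian Poincar\'e inequality reads
\begin{equation}
\int_\RR|g-\langle g\rangle|^2\Phi\,dz\le2\tau\int_\RR|\pp_zg|^2\Phi\,dz.
\label{GP}
\end{equation}
Note also that
\begin{equation}
\Phi+r|\pp_z\Phi|\le C\Psi\le Cr^{-1}e^{-|z-z_0|/r}
\qquad\text{when } r/2\le\sqrt\tau\le r. \label{TAIL}
\end{equation}

\section{Global Existence of the Strong Solution} \label{S-2}

Fix $q\in(3,\infty)$ and define $\alpha$, $m$, $q'$ and $\alpha'$ by
\[
\frac1\alpha=\frac12-\frac3{2q},\qquad \frac1m=\frac12-\frac1q,\qquad
\frac1q+\frac1{q'}=\frac1\alpha+\frac1{\alpha'}=1 .
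\]
After a change of variables, $\nu=1$ and $\Om$ is $\RR^2\times(0,1)$ or
$\RR^3$. We replace $f$ by $Pf$, which changes only the pressure.

In the lemmas below, $u$ is a strong solution on $[0,t_*]$, with $t_*\le1$,
extended by zero outside $\Om$. We set
\[
\delta=\|u_3\|_{L^\alpha(0,t_*;L^q)},\qquad
\delta_*=\|u_3\|_{L^{\alpha,q'}(0,t_*;L^q)},
\]
so that $\delta\le C\delta_*$, and we assume $\delta\le1$. Constants $C$
depend only on $q$. Constants $K$ may also depend on upper bounds for
$\|u(0)\|_{H^1}$ and $\|f\|_{L^2(0,t_*;L^2)}$, but not on $t_*$. The energy
inequality gives
\begin{equation}
\sup_t\|u\|_2^2+\int_0^{t_*}\|\nabla u\|_2^2\,dt\le K. \label{ENG}
\end{equation}

Define
\[
\sigma=-R\cdot u_h,\qquad w=R\sigma,\qquad v=u_h-w,\qquad U=u_3+\sigma .
\]
On each horizontal plane, $u_h=v+w$ is the orthogonal decomposition into a
solenoidal field and a gradient. All four functions vanish on $\pp\Om$.
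Since $\nabla\cdot u=0$,
\begin{equation}
\La\sigma=\pp_zu_3,\qquad \La U=(\La+\pp_z)u_3. \label{DIV}
\end{equation}

An \emph{$r$-window} is a pair $(S,J)$, where
$S=\RR^2\times(z_0-r,z_0+r)$ and $J\subset[0,t_*]$ is an interval of length
at most $r^2$. We will bound the scaling invariant quantities
\begin{align*}
M^2&=\sup_{z_0\in\RR,\ 0<t_0\le t_*}\Big\{|v(z_0,t_0)|_2^2
 +\int_0^{t_0}\|\Phi^{1/2}\nabla v\|_2^2\,dt\Big\},\\
N^2&=\sup_{z,t}\,[u(z,t)]^2
 +\sup_{r>0}\ \sup_{(S,J)}\ \frac1r\int_J\|\nabla u\|_{L^2(S)}^2\,dt ,
\end{align*}
where the last supremum is over $r$-windows. Both are finite, because
$u\in C([0,t_*];H^1)$. We begin with $v$.

\begin{lemma}\label{L-V}
We have $M^2\le K+C\delta_*(M+N)^2$.
\end{lemma}

\begin{proof}
Take the inner product of the horizontal part of (\ref{NS1}) with $2v\Phi$.
Since $\nabla_h\cdot v=0$, the horizontal gradients $\nabla_hp$, $\pp_tw$,
$\Delta w$ and $(w\cdot\nabla_h)w=\frac12\nabla_h|w|^2$ drop out. By
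(\ref{DIV}), $\pp_iw_j=R_iR_j\pp_zu_3$ for $i,j=1,2$. Hence
\begin{align*}
\int_\Om(u\cdot\nabla)u_h\cdot v\,\Phi\,dx
={}&-\frac12\int_\Om u_3|v|^2\pp_z\Phi\,dx
 +\int_\Om u_3\,\pp_zw\cdot v\,\Phi\,dx\\
&-\sum_{i,j=1}^2\int_\Om u_3\,\pp_z\big(\Phi R_iR_j(v_iv_j)\big)\,dx .
\end{align*}
There are no boundary terms, as $u$ and $v$ vanish on $\pp\Om$. By
H\"older's inequality on each plane, with $1/q'=1/m+1/2$, we obtain
\begin{equation}
\frac{d}{dt}\|\Phi^{1/2}v\|_2^2+2\|\Phi^{1/2}\nabla v\|_2^2
\le C\cE_v+2\int_\Om|f||v|\Phi\,dx, \label{VE}
\end{equation}
where
\[
\cE_v=\int|u_3|_q\,|v|_m\big(|v|_2|\pp_z\Phi|+|\nabla u|_2\Phi\big)\,dz .
\]

Let $t_0\le t_*$ and put
\[
g=\Phi^{1/2}v,\qquad h=\|\Phi^{1/2}\nabla v\|_2,\qquad
k=M\tau^{-1/2}+\|\Phi^{1/2}\nabla u\|_2 .
\]
Since $|v|_2\le M$ and $\int(\pp_z\Phi)^2\Phi^{-1}dz=1/(2\tau)$, we have
$\cE_v\le C\|u_3\|_q\|g\|_m\,k$. Moreover, by (\ref{LS}),
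\[
\|g\|_2\le M,\qquad \|g\|_4\le CM^{1/2}\tau^{-1/8}h^{1/2},\qquad
\|g\|_6\le Ch^{2/3}k^{1/3}.
\]
Interpolate between the first two bounds if $q\ge4$, and between the last
two if $q<4$. With $\gamma=\max(0,4/q-1)$ and
$\epsilon=\frac12(1/q-\gamma)$, this gives
\[
\cE_v\le C\|u_3\|_q\,\tau^{-\epsilon}\,h^{2/q}\,k^{1+\gamma}
 M^{1-2/q-\gamma}.
\]
Here $\epsilon>0$, because $q>3$.

For $j\ge0$ let $J_j=\{t\ge0:4^{-j-1}<\tau\le4^{-j}\}$. By (\ref{TAIL}) and
the definition of $N$, $\|k\|_{L^2(J_j)}\le C(M+N)$. Define $\bar\alpha$ by
$1/\bar\alpha=1/\alpha+\epsilon$, so that
$1/\bar\alpha+1/q+(1+\gamma)/2=1$. Put $\phi(t)=\|u_3(t)\|_q$ and
$\delta_j=4^{j\epsilon}\|\phi\|_{L^{\bar\alpha}(J_j)}$. H\"older's
inequality, first in time and then in $j$, yields
\begin{align}
\int_0^{t_0}\cE_v\,dt
&\le C(M+N)^{2-2/q}\sum_j\delta_j\,\|h\|_{L^2(J_j)}^{2/q}\nonumber\\
&\le C(M+N)^{2-2/q}M^{2/q}\Big(\sum_j\delta_j^{q'}\Big)^{1/q'}.\label{SUM}
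\end{align}
We bound the last sum by rearrangement (compare \cite{WWZ}). Since
$\|\phi\|_{L^{\bar\alpha}(J_j)}\le\|\phi^*\|_{L^{\bar\alpha}(0,4^{-j})}$,
\[
\delta_j\le\sum_{i\ge j}4^{-(i-j)\epsilon}\;4^{-i/\alpha}\phi^*(4^{-i-1}).
\]
Young's inequality for sequences then gives
$(\sum_j\delta_j^{q'})^{1/q'}\le C\delta_*$.

The last term of (\ref{VE}) is at most $CM\tau^{-1/4}\|f\|_2$, whose
integral is at most $KM$. Also, $\|\Phi^{1/2}v\|_2^2$ is at most $K$ at
$t=0$ and tends to $|v(z_0,t_0)|_2^2$ as $t\to t_0$. Integrating (\ref{VE})
and taking the supremum, we get $M^2\le K(1+M)+C\delta_*(M+N)^2$, which
proves the lemma.
\end{proof}

Next we derive the equation for $U$. On $\RR^3$ define
\[
a=R\cdot(u_3u_h),\qquad b=u_3^2,\qquad c=\sum_{i,j=1}^2R_iR_j(u_iu_j),
\]
\[
\Theta=a+b+c-\cK(2a+b+c),
\]
where
\begin{equation}
\cK g(z)=\La(\La-\pp_z)^{-1}g(z)=\int_0^\infty\La e^{-y\La}g(z+y)\,dy .
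\label{KK}
\end{equation}
Although $\Theta$ is nonlocal in $z$, the following combination is local:
\begin{equation}
(\La-\pp_z)\Theta=-\nabla_h\cdot(u_3u_h)-\pp_z(a+b+c). \label{LOC}
\end{equation}

\begin{lemma}\label{L-EQ}
In $\Om$ we have
\begin{equation}
\pp_tU-\Delta U=\pp_za+\La\Theta+f_3-R\cdot f_h-\Pi. \label{UEQ}
\end{equation}
Here $\Pi=0$ if $\Om=\RR^3$, while in the channel
\begin{equation}
\int_0^{t_*}\sup_{0<z<3/4}|\Pi|_2^{4/3}\,dt\le K. \label{PI}
\end{equation}
\end{lemma}

\begin{proof}
Let $F=(u\cdot\nabla)u$. Since $R\cdot\nabla_h=-\La$, equation (\ref{NS1})
gives
\[
\pp_tU-\Delta U=f_3-R\cdot f_h-F_3+R\cdot F_h-(\La+\pp_z)p .
\]
Here $F_3=\La a+\pp_zb$ and $R\cdot F_h=\La c+\pp_za$. Let $p_0$ be the
whole-space pressure of the extended field. With $g=2a+b+c$, it satisfies
\begin{align*}
(\La-\pp_z)(\La+\pp_z)p_0&=\nabla\cdot F=\La^2c+2\La\pp_za+\pp_z^2b\\
&=\La^2g-(\La-\pp_z)\big(2\La a+(\La+\pp_z)b\big).
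\end{align*}
Thus $(\La+\pp_z)p_0=\La\cK g-2\La a-(\La+\pp_z)b$. This gives (\ref{UEQ})
with $\Pi=(\pp_z-R\cdot\nabla_h)(p-p_0)$, which is zero if $\Om=\RR^3$.

In the channel $p-p_0$ is harmonic, so $\pp_z\Pi=\La\Pi$. Hence
$\Pi(z)=e^{-(y-z)\La}\Pi(y)$ for $0<z<y<1$. Let $E=e^{-\La/8}$. Averaging
over $y\in(7/8,1)$ gives
\[
\sup_{0<z<3/4}|\Pi|_2\le C\|E\Pi\|_{L^2(\Om)}
\le C\big(\|E\nabla p\|_2+\|E\nabla p_0\|_2\big).
\]
The operator $E$ is a horizontal convolution, so it commutes with $P$ and
$A$. Since $\nabla p=(I-P)(\Delta u-F)$, by (\ref{STOKES}) the right-hand
side is at most $C(\|AEu\|_2+\|EF\|_2)$. Now
\[
\|EF\|_2\le C\sup_z|u|_2\,\|\nabla u\|_2\le C\|u\|_2^{1/2}\|\nabla u\|_2^{3/2},
\]
which is bounded by $K$ in $L^{4/3}(0,t_*)$, by (\ref{ENG}). Finally, $Eu$
solves $(Eu)'+AEu=PE(f-F)$. The free evolution of its initial value
contributes at most $K$ to $AEu$ in $L^2(0,t_*;H)$, and (\ref{DS}) bounds
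the remainder. This proves (\ref{PI}).
\end{proof}

From now on $\cP$ denotes either $I$ or one of the $\cP_\mu$. We put
$\kappa(r)=1$ in the first case and $\kappa(r)=\min(1,\mu r)^{1/q}$ in the
second.

\begin{lemma}\label{L-QUAD}
For every $r$-window $(S,J)$,
\[
\|\cP a\|_{L^2(J;L^2(S))}\le C\kappa(r)\,\delta N r^{1/2},
\]
\[
r^{-1}\|\cP\Theta\|_{L^{\alpha'}(J;L^{q'}(S))}
+\|\cP(\La-\pp_z)\Theta\|_{L^{\alpha'}(J;L^{q'}(S))}\le C\kappa(r)N^2r .
\]
\end{lemma}

\begin{proof}
The scaling $u\mapsto ru(rx,r^2t)$ preserves $N$ and $\delta$, and we will
not use the equation, so we may take $r=1$. Let
$D=N+\|\nabla u\|_{L^2(S)}$, so that $\|D\|_{L^2(J)}\le CN$. By (\ref{GN})
and H\"older's inequality in $z$,
\[
\|u\|_{L^s(S)}\le CN^{2/s}D^{1-2/s},\qquad 2<s\le4 .
\]
Also $\|u\|_{L^6(S)}\le CD$. Indeed, the dyadic blocks with $\mu\le1$
contribute at most $CN$ by Bernstein's inequality, and the rest of $u$ has
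$H^1(S)$ norm at most $C\|\nabla u\|_{L^2(S)}$. Interpolating when $m>4$,
and using $N\le D$, we find $\|u\|_{L^m(S)}\le CN^{1-3/q}D^{3/q}$.
Therefore $\|u\|_{L^{2q/3}(J;L^m(S))}\le CN$.

Let $\|\cdot\|_X$ be the supremum of the $L^{\alpha'}(J;L^{q'}(S))$ norm
over all slabs $S$ of thickness $2$. H\"older's inequality gives
\begin{equation}
\|u_3u\|_{L^2(J;L^2(S))}\le C\delta N,\qquad
\|\nabla(u\otimes u)\|_X\le CN^2. \label{Q1}
\end{equation}

Now let $\mu\le1$, $s=4q/(2q-1)$ and $\zeta=|u|_s$. By (\ref{GN}),
$\zeta\le CN^{1-1/(2q)}|\nabla u|_2^{1/(2q)}$. So the $L^{4q}$ norm of
$\zeta$ in $(z,t)$ over the window is at most $CN$. Bernstein's inequality
gives
\begin{gather*}
|\cP_\mu(u_3u)|_2\le C\mu^{\frac3{2q}}|u_3|_q\,\zeta,\qquad
|\cP_\mu(u\otimes u)|_{q'}\le C\mu^{\frac1q}\zeta^2,\\
|\cP_\mu\nabla(u\otimes u)|_{q'}\le C\mu^{\frac3{2q}}\zeta\,|\nabla u|_2 .
\end{gather*}
We have $\max(\frac1q,\frac1\alpha)+\frac1{4q}\le\frac12$, so H\"older's
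inequality in $(z,t)$ yields
\begin{equation}
\begin{gathered}
\|\cP_\mu(u_3u)\|_{L^2(J;L^2(S))}\le C\mu^{1/q}\delta N,\\
\|\cP_\mu(u\otimes u)\|_X+\|\cP_\mu\nabla(u\otimes u)\|_X\le C\mu^{1/q}N^2 .
\end{gathered}\label{Q2}
\end{equation}

In view of (\ref{LOC}), the bounds for $\cP a$ and
$\cP(\La-\pp_z)\Theta$ follow from (\ref{Q1}) and (\ref{Q2}). By
(\ref{KK}), (\ref{MULT}) and Minkowski's inequality,
$\|\cP_\mu\cK g\|_X\le C\|\cP_\mu g\|_X$ for every $\mu>0$. Hence
\[
\|\cP_\mu\Theta\|_X\le C\|\cP_\mu(u\otimes u)\|_X
\le CN^2\min(\mu^{1/q},\mu^{-1}),
\]
where we used (\ref{Q1}) for $\mu>1$. Summation over dyadic $\mu$ gives the
case $\cP=I$.
\end{proof}

In the next two lemmas we fix $t\in[0,t_*]$ and $\rho\in(0,1]$, and take
$t_0=t+\rho^2$. The running time is $s\in[0,t]$, and $\tau=t_0-s\le2$. The
intervals
\[
I_r=\{s\in[0,t]:r/2\le\sqrt\tau\le r\},\qquad r=2\rho,4\rho,8\rho,\dots,
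\]
cover $[0,t]$.

\begin{lemma}\label{L-ODE}
Let $Y,Z,\cE,\eta$ be nonnegative functions on $[0,t]$, with $Y$ absolutely
continuous. Suppose that
\[
Y'+\tfrac32Z\le C\cE+\eta Y^{1/2},\qquad Y\le2\tau Z,\qquad
Y(0)\le Kt_0^{1/2},\qquad \int_0^t\tau^{-1/8}\eta\,ds\le K,
\]
and that, for some $B\ge0$,
\begin{equation}
\int_{I_r}\cE\,ds\le B\,(r/\rho)^{1/q},\qquad r=2\rho,4\rho,\dots
\label{BB}
\end{equation}
Then
\begin{equation}
Y(t)+\int_{(t-\rho^2)_+}^tZ\,ds\le K\rho^{1/2}+CB. \label{DECAY}
\end{equation}
\end{lemma}

\begin{proof}
Since $Y/(4\tau)\le Z/2$,
\[
(\tau^{-1/4}Y)'+\tau^{-1/4}Z
\le C\tau^{-1/4}\cE+\tau^{-1/8}\eta\,(\tau^{-1/4}Y)^{1/2}.
\]
By (\ref{BB}) and $1/q<1/2$, we have
$\int_0^t\tau^{-1/4}\cE\,ds\le C\rho^{-1/2}B$. So $Q=\max\tau^{-1/4}Y$
satisfies
\[
Q+\int_0^t\tau^{-1/4}Z\,ds\le K+C\rho^{-1/2}B+KQ^{1/2}.
\]
Absorb the last term, and note that $\rho^2\le\tau\le2\rho^2$ on
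$[(t-\rho^2)_+,t]$.
\end{proof}

Fix a smooth function $\chi(z)$ with $\chi=1$ on $[0,2/3]$ and $\chi=0$ on
$[3/4,\infty)$. In the channel, $g^\circ$ denotes the extension of $\chi g$
to $\RR^3$ that is odd in $z$, and we take $z_0\in[0,1]$. If $\Om=\RR^3$,
then $g^\circ=g$ and $z_0$ is arbitrary. Put $\cU=(\cP U)^\circ$ and
\[
Y=\|\Phi^{1/2}\cU\|_2^2-\big|e^{\tau\Delta_h}\langle\cU\rangle\big|_2^2,
\qquad Z=\|\Phi^{1/2}\nabla\cU\|_2^2,
\]
\[
\cE=\|\Psi^{1/2}\cP a\|_2^2+\|u_3\|_q\Big(\tau^{-1/2}\|\Psi\cP\Theta\|_{q'}
 +\|\Psi\cP(\La-\pp_z)\Theta\|_{q'}\Big),
\]
where the norms in $\cE$ are taken over $\Om$. The quantity $Y$ is the
variance of $\cU$ under the three-dimensional heat kernel, integrated over
all horizontal positions of the center.

\begin{lemma}\label{L-VAR}
For these $Y$, $Z$ and $\cE$, the bound {\em (\ref{BB})} implies
{\em (\ref{DECAY})}. The constants do not depend on $\cP$ or $z_0$.
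\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{L-ODE}. Let
$\cU^\sharp=e^{2\tau\Delta_h}\langle\cU\rangle$. We have
\begin{equation}
Y=\|\Phi^{1/2}(\cU-\langle\cU\rangle)\|_2^2
 +\big|(I-e^{2\tau\Delta_h})^{1/2}\langle\cU\rangle\big|_2^2 .\label{YY}
\end{equation}
By (\ref{GP}) and Plancherel's theorem it follows that
\begin{equation}
\|\Phi^{1/2}(\cU-\cU^\sharp)\|_2^2\le Y\le2\tau Z. \label{YZ}
\end{equation}
In particular $Y(0)\le Ct_0^{1/2}\|\nabla\cU(0)\|_2^2\le Kt_0^{1/2}$.

Since $U$ vanishes on the wall, $\cU\in L^2(0,t_*;H^2(\RR^3))$. By Lemma
\ref{L-EQ},
\[
G:=\pp_s\cU-\Delta\cU=(\pp_z\cP a)^\circ+(\La\cP\Theta)^\circ+\cH .
\]
In the channel $\cH$ is the odd extension of
\[
\cP\big(\chi(f_3-R\cdot f_h)-2\chi'\pp_zU-\chi''U-\chi\Pi\big),
\]
and in $\RR^3$ it is $\cP(f_3-R\cdot f_h)$. Let $\eta=2\|\Phi^{1/2}\cH\|_2$.
Then
\[
\eta\le C\tau^{-1/4}\big(\|f\|_2+\|u\|_{H^1}\big)+C\sup_{0<z<3/4}|\Pi|_2 .
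\]
So $\int_0^t\tau^{-1/8}\eta\,ds\le K$, by (\ref{ENG}) and (\ref{PI}).

A direct computation gives
$\pp_s\big(e^{\tau\Delta_h}\langle\cU\rangle\big)
=e^{\tau\Delta_h}\langle G\rangle$, and therefore
\[
Y'+2Z=2\int_{\RR^3}G\,(\cU-\cU^\sharp)\,\Phi\,dx .
\]
By (\ref{YZ}), the term $\cH$ contributes at most $\eta Y^{1/2}$. In the
channel $(\pp_z\cP a)^\circ=\chi(|z|)\,\pp_z\big(\cP a(x_h,|z|)\big)$. In
both domains, an integration by parts in $z$ bounds the contribution of
this term by
\[
C\|\Psi^{1/2}\cP a\|_2\big(Z^{1/2}+\tau^{-1/2}Y^{1/2}\big)
\le\tfrac12Z+C\cE .
\]

It remains to treat $\La\cP\Theta$. This term has no factor $u_3$, but we
can recover one from the test function. In the channel let
\[
\psi_+=\chi^2\big(\Phi(z)+\Phi(-z)\big),\qquad
\psi_-=\chi\big(\Phi(z)-\Phi(-z)\big),
\]
and in $\RR^3$ let $\psi_\pm=\Phi$. On $\Om$ we have
\[
|\psi_\pm|+\tau^{1/2}|\pp_z\psi_\pm|\le Ce^{-|z-z_0|/\sqrt\tau}\,\Psi .
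\]
By (\ref{DIV}), and since $u_3=0$ on $\pp\Om$,
\begin{align*}
\int_{\RR^3}(\La\cP\Theta)^\circ\,\cU\,\Phi\,dx
&=\int_\Om\psi_+\,\cP\Theta\;(\La+\pp_z)\cP u_3\,dx\\
&=\int_\Om\cP u_3\,\big(\psi_+\cP(\La-\pp_z)\Theta
 -\pp_z\psi_+\,\cP\Theta\big)\,dx,
\end{align*}
which is at most $C\cE$ in absolute value. In the same way,
\[
\La\cU^\sharp=e^{2\tau\Delta_h}\int\big(\psi_-\La\cP u_3
 -\pp_z\psi_-\,\cP u_3\big)\,dz,
\]
so that $|\La\cU^\sharp|_q\le C\tau^{-\frac12-\frac1{2q}}\|u_3\|_q$.
Consequently
\begin{align*}
\Big|\int_{\RR^3}(\La\cP\Theta)^\circ\,\cU^\sharp\,\Phi\,dx\Big|
&\le|\La\cU^\sharp|_q\int|\psi_-|\,|\cP\Theta|_{q'}\,dz\\
&\le C\tau^{\frac1{2q}}|\La\cU^\sharp|_q\,\|\Psi\cP\Theta\|_{q'}\le C\cE .
\end{align*}
Thus $Y'+\frac32Z\le C\cE+\eta Y^{1/2}$, and Lemma \ref{L-ODE} applies.
\end{proof}

\begin{lemma}\label{L-N}
We have $N^2\le K+CM^2+C\delta N^2$.
\end{lemma}

\begin{proof}
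Clearly $[v]\le CM$. Given an $r$-window $(S,J)$, take $t_0=\sup J$ in the
definition of $M$, and integrate over all centers within distance $2r$ of
the center of $S$. This gives $\int_J\|\nabla v\|_{L^2(S)}^2dt\le CrM^2$.
It remains to treat $u_3$ and $\sigma$.

By (\ref{TAIL}) and Lemma \ref{L-QUAD}, summed over slabs,
$\int_{I_r}\cE\,ds\le C\kappa(r)\delta N^2$. Since
$\kappa(r)\le\kappa(\rho)(r/\rho)^{1/q}$, Lemma \ref{L-VAR} gives
\begin{equation}
Y(t)+\int_{(t-\rho^2)_+}^tZ\,ds\le K\rho^{1/2}+C\kappa(\rho)\,\delta N^2 .
\label{MAINY}
\end{equation}
Write $N_1^2=K+\delta N^2$. Taking $\cP=I$, and using (\ref{ENG}) for
$r>1$, we obtain
\begin{equation}
\int_J\|\nabla U^\circ\|_{L^2(S\cap\Om)}^2\,dt\le CrN_1^2
\quad\text{for every $r$-window.} \label{UD}
\end{equation}

Now take $\cP=\cP_\mu$. At the fixed time $t$, write $Y_\rho$ and
$\langle\cU\rangle_\rho$ for the quantities with $\tau=\rho^2$. The kernel
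with $\tau=\rho^2/4$ is at most twice the kernel with $\tau=\rho^2$. So, by
(\ref{YY}),
\[
\big|\langle\cU\rangle_{\rho/2}-\langle\cU\rangle_\rho\big|_2\le2Y_\rho^{1/2}.
\]
Let $\rho_0=\min(1,1/\mu)$. If $\mu\ge1$, then
$|\langle\cU\rangle_{\rho_0}|_2^2\le CY_{\rho_0}$ by (\ref{YY}). If
$\mu<1$, then $|\langle\cU\rangle_{\rho_0}|_2\le K$ by (\ref{ENG}). By
(\ref{MAINY}), $Y_\rho\le C2^{-i/q}N_1^2$ for $\rho=2^{-i}\rho_0$. Summing
over $i\ge0$ gives $|\cU(z_0,t)|_2\le CN_1$, that is,
\begin{equation}
[U^\circ]\le CN_1\quad\text{for all $z$ and $t$.} \label{UB}
\end{equation}

We pass from $U$ to $u_3$. In the channel we work in the region $z\le2/3$,
where $\chi=1$. The reflection $z\mapsto1-z$ then covers the rest. Let a
hat denote the Fourier transform in $x_h$. By (\ref{DIV}),
\begin{equation}
\widehat u_3(\xi,z)=\int_0^\infty|\xi|e^{-|\xi|y}\,\widehat U(\xi,z-y)\,dy ,
\label{INV}
\end{equation}
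where $U$ is extended by zero. With (\ref{UB}) this gives
$[u_3]+[\sigma]\le CN_1$. Since $\sigma=U-u_3$ and $\pp_zu_3=\La\sigma$,
\begin{equation}
|\nabla u_3|_2+|\nabla\sigma|_2\le C\big(|\nabla U|_2+|\La u_3|_2\big).
\label{GRAD}
\end{equation}
So it suffices to estimate $\La u_3$ on an $r$-window. The frequencies
$|\xi|\le1/r$ contribute at most $Cr^{-2}N_1^2$ to $|\La u_3|_2^2$. For
$|\xi|>1/r$, the Cauchy--Schwarz inequality in (\ref{INV}) gives
\[
\int_{|z-z_0|<r}|\widehat u_3(\xi,z)|^2dz
\le C\int e^{-|z-z_0|/r}|\widehat U(\xi,z)|^2dz ,
\]
with both integrals restricted to $z\le2/3$ in the channel. Multiply by
$|\xi|^2$, integrate in $\xi$ and over $J$, and use (\ref{UD}). Both ranges
of frequencies contribute at most $CrN_1^2$. Hence $N\le C(M+N_1)$.
\end{proof}

\begin{theorem}\label{T-MAIN}
Let $\Om$ be the channel $\RR^2\times(-L,L)$ or $\RR^3$. Let $u_0\in V$ and
$f\in L^2(0,T;L^2(\Om))$, and let $u$ be a Leray--Hopf weak solution of
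{\em (\ref{NS1})--(\ref{NS3})} on $[0,T]$. Suppose that
\[
u_3\in L^{\alpha,\frac q{q-1}}(0,T;L^q(\Om)),\qquad
\frac2\alpha+\frac3q=1,\quad 3<q<\infty .
\]
Then $u$ is the strong solution on $[0,T]$.
\end{theorem}

\begin{proof}
Extend $f$ by zero after time $T$, and let $[0,T_*)$ be the maximal
interval of existence of the strong solution. Suppose that $T_*\le T$. Then
$u$ is this solution on $[0,T_*)$, and we will reach a contradiction by
bounding its $H^1$ norm.

Since $q'<\infty$, the Lorentz norm of $u_3$ over $(t_1,T_*)$ tends to zero
as $t_1\to T_*$. Choose $t_1\ge T_*-1$ so that this norm is below a small
constant depending only on $q$, and take $t_1$ as the origin of time. For
every $t_*<T_*$, Lemma \ref{L-N} gives $N^2\le K+CM^2$, and then Lemma
\ref{L-V} gives $M\le K$. Therefore
\begin{equation}
\sup_{z,\ t<T_*}[u(z,t)]\le K. \label{BESOV}
\end{equation}

We now estimate the horizontal gradient and then the full gradient, as in
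\cite{CQT} and \cite{KZ06}. We have
\[
-\int_\Om(u\cdot\nabla)u\cdot\Delta_hu\,dx
=\sum_{l=1}^2\sum_{j,k=1}^3\int_\Om\pp_lu_j\,\pp_ju_k\,\pp_lu_k\,dx .
\]
By the Cayley--Hamilton theorem, the terms with $j,k\le2$ add up to
\[
-\int_\Om\pp_zu_3\big(|\nabla_hu_h|^2-\det\nabla_hu_h\big)\,dx,
\]
and here we integrate by parts in $z$. Every other term has a factor
$\pp_lu_3$, and there we integrate by parts in $x_l$. The total is at most
$C\int|u_3||\nabla u||\nabla\nabla_hu|\,dx$. Thus the inner product of
(\ref{NS1}) with $-\Delta_hu$ gives
\begin{equation}
\frac d{dt}\|\nabla_hu\|_2^2+\|\nabla\nabla_hu\|_2^2
\le C\|u_3\nabla u\|_2^2+C\|f\|_2^2. \label{HH}
\end{equation}
By (\ref{GN}) and (\ref{BESOV}),
$\|(u_h\cdot\nabla_h)u\|_2^2\le K_1\|\nabla\nabla_hu\|_2^2$, with $K_1$ a
constant of type $K$. So the inner product with $Au$ gives
\begin{equation}
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2
\le3K_1\|\nabla\nabla_hu\|_2^2+3\|u_3\nabla u\|_2^2+3\|f\|_2^2. \label{AA}
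\end{equation}
By H\"older's inequality and (\ref{STOKES}),
\[
\|u_3\nabla u\|_2^2\le C\|u_3\|_q^2\,\|\nabla u\|_2^{2-6/q}\|Au\|_2^{6/q}.
\]
Add $3K_1$ times (\ref{HH}) to (\ref{AA}) and use Young's inequality. For
$y=\|\nabla u\|_2^2+3K_1\|\nabla_hu\|_2^2$ we obtain
\[
y'\le K\|u_3\|_q^\alpha\,y+K\|f\|_2^2 .
\]
Since $L^{\alpha,q'}\subset L^\alpha$, Gronwall's inequality bounds $y$ on
$[0,T_*)$. This contradicts the maximality of $T_*$.
\end{proof}

If only $u_0\in H$, the theorem applies from almost every positive time, so
$u$ is strong on $[t_1,T]$ for every $t_1>0$.

\begin{corollary}\label{COR}
In the channel, the conclusion of Theorem {\em\ref{T-MAIN}} holds under
each of the following conditions:
\begin{itemize}
\item[(1)] $u_3\in L^\beta(0,T;L^q)$, with $2/\beta+3/q<1$ and
$3<q\le\infty$;
\item[(2)] $\nabla u_3\in L^{4,6/5}(0,T;L^2)$;
\item[(3)] $\nabla\widetilde u_3\in L^{8,4/3}(0,T;L^2)$, where
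$\widetilde u_3=u_3-\overline u_3$ and
$\overline u_3=\frac1{2L}\int_{-L}^Lu_3\,dz$.
\end{itemize}
In particular, it holds if $\nabla\widetilde u_3\in L^\infty(0,T;L^2)$, as
in \cite{CQT}.
\end{corollary}

\begin{proof}
On a bounded interval, $L^\beta\subset L^{\alpha,1}$ for $\beta>\alpha$.
This gives (1) for $q<\infty$. For $q=\infty$, first interpolate with
$u_3\in L^\infty(0,T;L^2)$ to reach a large finite $q$. For (2), use
Sobolev's inequality and take $q=6$.

For (3), $\widetilde u_3$ has zero vertical mean, so
$\|\widetilde u_3\|_{H^1}\le C_L\|\nabla\widetilde u_3\|_2$. By
(\ref{NS2}), $\overline u_3$ is the trace of $-\widetilde u_3$ on a wall,
and traces of $H^1$ functions lie in $L^4(\RR^2)$. Hence
$\|u_3\|_4\le C_L\|\nabla\widetilde u_3\|_2$, and we take $q=4$.
\end{proof}

\begin{remark}
The Lorentz norm enters only through (\ref{SUM}). Lemma \ref{L-N} and the
argument after (\ref{BESOV}) need only (\ref{SER}) with $q<\infty$. Under
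that condition, a singularity would therefore force $M$ to be unbounded. We
have not been able to exclude this.
\end{remark}

\section{Decay of the Energy at the Walls} \label{S-3}

When the heat kernel is centered on a wall, the inequality (\ref{GP})
applies to $v$ as well as to $U$. No summation over scales is then needed,
and the Serrin condition itself suffices.

\begin{theorem}\label{T-WALL}
Let $\Om$ be the channel, $T<\infty$ and $f\in L^2(0,T;L^2(\Om))$. Let $u$
be a strong solution on every $[0,t]$ with $t<T$, and suppose that $u_3$
satisfies {\em (\ref{SER})} with $3<q<\infty$. Put
$\Om_r=\{x\in\Om:\operatorname{dist}(x,\pp\Om)<r\}$. Then there is a
constant $K_2$ such that, for all $t<T$ and $r>0$,
\[
\int_{\Om_r}|u(x,t)|^2dx+\int_{(t-r^2)_+}^t\int_{\Om_r}|\nabla u|^2\,dx\,ds
\le K_2\,r^{1+1/q}.
\]
\end{theorem}

\begin{proof}
We use the normalization of Section \ref{S-2} and treat the wall $z=0$. Let
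$S_r=\RR^2\times(0,r)$. On any interval $[0,t_1]$ with $t_1<T$ the estimate
follows from $u\in C([0,t_1];V)$ and
$\|u\|_{L^2(S_r)}\le r\|\nabla u\|_2$. We may therefore move the origin of
time so that $T\le1$ and $\delta$ is as small as we please. For $t_*<T$
define the finite quantity
\[
\cW^2=\sup_{r>0,\ t\le t_*}r^{-1-1/q}\Big(\|u(t)\|_{L^2(S_r)}^2
 +\int_{(t-r^2)_+}^t\|\nabla u\|_{L^2(S_r)}^2\,ds\Big),
\]
and put $\omega(r)^2=r^{1+1/q}\cW^2$.

Let $J\subset[0,t_*]$ be an interval of length at most $r^2$, and let
$X_r=L^{\alpha'}(J;L^{q'}(S_r))$. Since $u=0$ at $z=0$, we have
$\|u\|_{L^6(S_r)}\le C\|\nabla u\|_{L^2(S_r)}$. By interpolation,
$\|u\|_{L^{2q/3}(J;L^m(S_r))}\le C\omega(r)$. Hence
\[
\|a\|_{L^2(J;L^2(S_r))}\le C\delta\,\omega(r),\qquad
r^{-1}\|u\otimes u\|_{X_r}+\|\nabla(u\otimes u)\|_{X_r}\le C\omega(r)^2 .
\]

To bound $\cK g$, where $g=2a+b+c$, split the integral (\ref{KK}) at $y=r$.
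The kernels of $\La e^{-\La}$, $R_i\La e^{-\La}$ and $R_iR_j\La e^{-\La}$
are $O((1+|x_h|)^{-3})$. So, for $0<z<r$,
\[
|\cK g(z)|_{q'}\le C\int_0^r|\nabla_h(u\otimes u)(z+y)|_{q'}\,dy
 +C\int_r^\infty y^{-1-2/q}|u(z+y)|_2^2\,dy .
\]
The first term has $X_r$ norm at most $Cr\,\omega(r)^2$. A dyadic
decomposition bounds the second by $Cr^{-1/q}\cW^2$, so its $X_r$ norm is
at most $Cr^{2+1/q}\cW^2=Cr\,\omega(r)^2$. With (\ref{LOC}), we conclude
that
\[
r^{-1}\|\Theta\|_{X_r}+\|(\La-\pp_z)\Theta\|_{X_r}\le C\omega(r)^2 .
\]

Now take $z_0=0$, $\cP=I$ and $t_0=t+\rho^2$, with $\rho\le2/3$. Apply the
bounds above on the slabs $S_{kr}$, $k\ge1$, and sum them using
(\ref{TAIL}). This gives
\[
\int_{I_r}(\cE+\cE_v)\,ds\le C\delta\,r^{-1}\omega(r)^2
=C\delta\,r^{1/q}\cW^2 ,
\]
which is (\ref{BB}) with $B=C\delta\rho^{1/q}\cW^2$.

Since $\cU$ is odd, $\langle\cU\rangle=0$. So Lemma \ref{L-VAR} gives
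(\ref{DECAY}) with $Y=\|\Phi^{1/2}\cU\|_2^2$. Next, (\ref{GP}) applied to
the odd extension of $v$ gives
$\|\Phi^{1/2}v\|_2^2\le2\tau\|\Phi^{1/2}\nabla v\|_2^2$. By (\ref{VE}),
Lemma \ref{L-ODE} then applies to $Y=\|\Phi^{1/2}v\|_2^2$ and
$Z=\|\Phi^{1/2}\nabla v\|_2^2$, with $\cE_v$ in place of $\cE$ and
$\eta=2\|\Phi^{1/2}f\|_2$. Finally, (\ref{INV}) and Young's inequality in
$z$ give
\[
\|u_3\|_{L^2(S_\rho)}\le\|U\|_{L^2(S_\rho)},\qquad
\|\La u_3\|_{L^2(S_\rho)}\le\|\La U\|_{L^2(S_\rho)} .
\]
Together with (\ref{GRAD}), these estimates yield
\[
\frac1\rho\Big(\|u(t)\|_{L^2(S_\rho)}^2
 +\int_{(t-\rho^2)_+}^t\|\nabla u\|_{L^2(S_\rho)}^2\,ds\Big)
\le K\rho^{1/2}+C\delta\rho^{1/q}\cW^2 .
\]
For $\rho>2/3$ we use (\ref{ENG}). Thus $\cW^2\le K+C\delta\cW^2$. For
small $\delta$ this bounds $\cW$ independently of $t_*$, and the proof is
complete.
\end{proof}

\begin{remark}
In particular, the scaled dissipation $r^{-1}\iint|\nabla u|^2$ over
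parabolic half-cylinders of radius $r$ tends to zero uniformly along the
walls, up to time $T$. Smallness of this quantity is the hypothesis of
Seregin's boundary regularity criterion for suitable weak solutions
\cite{Seregin}. In this sense, what remains of the conjecture (\ref{SER})
in the channel, for $q<\infty$, is an interior question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
{\em Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{CQT} C. Cao, J. Qin and E.S. Titi,
{\em Regularity criterion for solutions of three-dimensional turbulent
channel flows}, Comm. Partial Differential Equations {\bf 33} (2008),
419--428; arXiv:math/0609667.

\bibitem{CT08} C. Cao and E.S. Titi,
{\em Regularity criteria for the three-dimensional Navier--Stokes
equations}, Indiana Univ. Math. J. {\bf 57} (2008), 2643--2661.

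\bibitem{CW} D. Chae and J. Wolf,
{\em On the Serrin-type condition on one velocity component for the
Navier--Stokes equations}, Arch. Ration. Mech. Anal. {\bf 240} (2021),
1323--1347.

\bibitem{CZ} J.-Y. Chemin and P. Zhang,
{\em On the critical one component regularity for 3-D Navier--Stokes
system}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 49} (2016), 131--167.

\bibitem{CZZ} J.-Y. Chemin, P. Zhang and Z. Zhang,
{\em On the critical one component regularity for 3-D Navier--Stokes
system: general case}, Arch. Ration. Mech. Anal. {\bf 224} (2017), 871--905.

\bibitem{CF88} P. Constantin and C. Foias,
{\em Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{dS} L. de Simon,
{\em Un'applicazione della teoria degli integrali singolari allo studio
delle equazioni differenziali lineari astratte del primo ordine},
Rend. Sem. Mat. Univ. Padova {\bf 34} (1964), 205--223.

\bibitem{GXZ} M. Guo, S. Xiong and C. Zhao,
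{\em A critical one-component regularity criteria for the three-dimensional
Navier--Stokes equations}, arXiv:2609.34637.

\bibitem{HLLZ} B. Han, Z. Lei, D. Li and N. Zhao,
{\em Sharp one component regularity for Navier--Stokes},
Arch. Ration. Mech. Anal. {\bf 231} (2019), 939--970.

\bibitem{KZ06} I. Kukavica and M. Ziane,
{\em One component regularity for the Navier--Stokes equations},
Nonlinearity {\bf 19} (2006), 453--469.

\bibitem{LYZ} W. Luo, Z. Yin and P. Zheng,
{\em On the critical one components regularity for the 3-D Navier--Stokes
system in $L^p_T(\dot B^{1/2+2/p}_{2,\infty})$ spaces}, arXiv:2607.01587.

\bibitem{Seregin} G. Seregin,
{\em Local regularity of suitable weak solutions to the Navier--Stokes
equations near the boundary}, J. Math. Fluid Mech. {\bf 4} (2002), 1--29.

\bibitem{Sohr} H. Sohr,
{\em The Navier--Stokes Equations. An Elementary Functional Analytic
Approach}, Birkh\"auser, 2001.

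\bibitem{Ukai} S. Ukai,
{\em A solution formula for the Stokes equation in $\RR^n_+$},
Comm. Pure Appl. Math. {\bf 40} (1987), 611--621.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang,
{\em Scaling-invariant Serrin criterion via one velocity component for the
Navier--Stokes equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire
{\bf 41} (2024), 159--185.

\bibitem{Wolf} J. Wolf,
{\em A regularity criterion of Serrin-type for the Navier--Stokes equations
involving the gradient of one velocity component},
Analysis {\bf 35} (2015), 259--292.

\bibitem{ZP10} Y. Zhou and M. Pokorn\'y,
{\em On the regularity of the solutions of the Navier--Stokes equations via
one velocity component}, Nonlinearity {\bf 23} (2010), 1097--1107.

\end{thebibliography}

\end{document}
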